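\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\te{\theta}
\def\s{\sigma}
\def\Proof{{\sl Proof.}\ }
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\title[The Tits alternative for automorphisms of free algebras]{Affine buildings and the Tits alternative for automorphism groups of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an action of the automorphism group of a free Lie algebra of rank $n$ on an affine building of dimension $n-1$, for which the subgroups with bounded orbits are exactly those of bounded degree. We prove that, in every rank and over every field, a finitely generated group of automorphisms of a free Lie algebra either contains a nonabelian free group or is virtually solvable. In characteristic $0$ this holds for all subgroups. The same results hold for free nonassociative and free anticommutative algebras, and for free commutative nonassociative algebras in characteristic different from $2$.
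\end{abstract}

\section{Introduction}

In 1964 P.~Cohn \cite{Cohn64} showed that elementary automorphisms generate the automorphism group of a free Lie algebra of finite rank, and J.~Lewin \cite{Lewin} obtained the same conclusion for Nielsen--Schreier varieties. U.~Umirbaev \cite{Um} found defining relations between these generators. Thus Nielsen's theorems on the automorphism group of a free group have analogues for free Lie algebras. A presentation, however, says little about subgroups.

The basic theorem on subgroups of linear groups is the Tits alternative \cite{Tits}: a linear group without nonabelian free subgroups is virtually solvable, provided that it is finitely generated or the field has characteristic $0$. For automorphism groups of free groups the alternative was established by M.~Bestvina, M.~Feighn and M.~Handel \cite{BFH}. S.~Lamy \cite{Lamy} proved it for polynomial automorphisms of the complex plane. S.~Lamy and P.~Przytycki \cite{LP2} proved it for tame automorphisms in three variables in characteristic $0$, using a two-dimensional space of weighted degree functions \cite{LP1}.

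The automorphism group of the free Lie algebra of rank $2$ is $GL_2$. In rank $3$ it is an amalgamated product \cite{ANU} and so acts on a tree; see \cite{NU} for a recent account. In rank at least $4$ and characteristic $0$ the group is not linear \cite{RCS}. To our knowledge, neither the Tits alternative nor a nonpositively curved substitute for this tree has been available in these ranks.

Here we obtain both, over an arbitrary field. Let $A$ be a free algebra of rank $n$ in one of the four classical Nielsen--Schreier varieties: Lie algebras, all nonassociative algebras, anticommutative algebras, or commutative algebras (in the last case the characteristic is not $2$). We show that $\Aut A$ acts on an affine building of type $\widetilde A_{n-1}$, and that a subgroup has bounded orbits if and only if its elements have bounded degree. We then prove that a subgroup of $\Aut A$ without nonabelian free subgroups has a subgroup of finite index which is solvable of length at most $n$. In positive characteristic the subgroup is assumed to be finitely generated, as is already necessary for $GL_2$. We also show that a finitely generated group of locally finite automorphisms has bounded degree. In particular, finitely generated periodic subgroups of $\Aut A$ are finite.

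The main idea is to replace the degree of a monomial by its height, that is, the depth of its bracketing. For a free Lie algebra the Jacobian matrices have entries in the enveloping algebra $U(A)$. Automorphisms do not preserve the usual degree on $U(A)$, but they do preserve the Poincar\'e--Birkhoff--Witt degree, and this degree of the Jacobian matrix turns out to be exactly the height of the automorphism. We do not know how to do this for an arbitrary Nielsen--Schreier variety.

Several tools are adapted from earlier work. The valued skew field containing $U(A)$ is due to P.~Cohn \cite{Cohn61}, and we follow the construction of A.~Lichtman \cite{Licht}. Free subgroups are produced by the ping-pong argument of \cite{Tits} together with limits of minimal rank, as in \cite{GM,AMS}. For related results on two-dimensional buildings see \cite{LLS} and \cite{SST}; the latter also uses ultrapowers. Our treatment of groups of bounded degree is modelled on M.~Bestvina's proof \cite{Be} of the existence of train tracks.

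Section 2 contains the computation of the height and the action on the building. Section 3 deals with groups of semilinear maps, and Section 4 with nilpotent groups of bounded degree. The theorems on subgroups are proved in Section 5.

\section{Heights and Jacobian matrices}

Let $F$ be a field. Throughout the paper ${\mathfrak M}$ is one of the following varieties of algebras without unit over $F$: Lie algebras; all algebras; anticommutative algebras (defined by $x^2=0$); commutative algebras (defined by $xy=yx$), in which case $\mathrm{char}\,F\neq 2$. Let $A$ be the free algebra of ${\mathfrak M}$ on $x_1,\ldots,x_n$. We write $\langle Y\rangle$ for the subalgebra generated by $Y$.

The {\em height} of a formal nonassociative monomial is defined by
\[
\hgt x_i=0,\qquad \hgt(uv)=1+\max(\hgt u,\hgt v).
\]
For $0\neq f\in A$ let $\hgt f$ be the least $m$ such that $f$ is a linear combination of monomials of height at most $m$. Clearly
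\begin{equation}\label{f1}
\hgt f<\deg f\leq 2^{\hgt f}.
\end{equation}
For $\phi\in\Aut A$ put $\hgt\phi=\max_i\hgt\phi(x_i)$.

A subgroup of $\Aut A$ is called {\em bounded} if the heights, or equivalently the degrees, of its elements are bounded. This happens if and only if the group acts {\em locally finitely}, that is, every element of $A$ lies in a finite dimensional invariant subspace. A bounded group is linear, since it acts faithfully on any such subspace containing $x_1,\ldots,x_n$. An automorphism is {\em locally finite} if it generates a bounded group.

By a {\em valued skew field} we mean a skew field $D$ with a multiplicative ultrametric absolute value whose set of nonzero values is $2^{\mathbb Z}$. The left vector space $V=D^n$ with basis $e_1,\ldots,e_n$ carries the norm $\|\sum\a_ie_i\|=\max|\a_i|$. An additive map $g:V\to V$ will be called {\em semilinear} if $g(\a v)=\s(\a)g(v)$ for some automorphism $\s$ of $D$ {\em which preserves the absolute value}. Put $\|g\|=\max_i\|ge_i\|$. Then $\|gv\|\leq\|g\|\,\|v\|$ for all $v$.

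For a Lie algebra $L$ let $U_m\subseteq U(L)$ be the span of all products of at most $m$ elements of $L$. By the Poincar\'e--Birkhoff--Witt theorem, $\bigoplus U_m/U_{m-1}$ is the symmetric algebra $S(L)$. We recall the proof of the next lemma \cite{Cohn61,Licht} because we need its last assertion.

\begin{lm}\label{l1}
The algebra $U(L)$ embeds in a valued skew field $D(L)$ so that $|u|=2^m$ for $u\in U_m\setminus U_{m-1}$. The action of $\Aut L$ extends to $D(L)$ and preserves the absolute value.
\end{lm}
\Proof
Let $s$ be a central variable and $R=\bigoplus_m U_ms^m\subseteq U(L)[s]$. Then $R/sR=S(L)$ is a commutative domain. Hence the elements of $R_j=R/s^jR$ outside $sR_j$ form a multiplicative set of nonzero divisors. For $a\in R_j$ we have $(\mathrm{ad}\,a)^j=0$, so $a^jb\in R_ja$ and $ba^j\in aR_j$ for all $b$. Thus this set satisfies the Ore conditions. Let $Q_j$ be the localization. Every nonzero element of $Q_j$ is the product of a unit and a uniquely determined power $s^i$, $i<j$, and $Q_j=Q_{j+1}/s^jQ_{j+1}$.

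It follows that every nonzero element of $Q=\varprojlim Q_j$ has the form $s^iu$ with a unit $u$ and a unique $i$. So $D(L)=Q[s^{-1}]$ is a valued skew field with $|s^iu|=2^{-i}$, and it contains $R[s^{-1}]\supseteq U(L)$. If $u\in U_m\setminus U_{m-1}$, then $us^m$ is a unit of $Q$, whence $|u|=2^m$. The group $\Aut L$ acts compatibly on all these rings and fixes $s$.
$\Box$

We now attach to $A$ a valued skew field $D$ and elements $l_a,r_a\in D$ depending linearly on $a\in A$.

If $A$ is a Lie algebra, take $D=D(A)$, $l_a=a$, and $r_a=-a$.

Otherwise put $E=A\oplus A$ for the variety of all algebras and $E=A$ for the other two varieties. The tensor algebra $T(E)$ is the enveloping algebra of the free Lie algebra on the space $E$. By Lemma \ref{l1} it lies in a skew field $K$ on which $\Aut A$ acts. Take $D=K((t^{-1}))$, where $t$ is a central variable fixed by $\Aut A$, with $|\a|=2^{\deg_t\a}$. Put $l_a=t(a,0)$, $r_a=t(0,a)$ for the variety of all algebras, $l_a=r_a=ta$ in the commutative case, and $l_a=-r_a=ta$ in the anticommutative case.

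In every case $\Aut A$ acts on $D$ preserving the absolute value, and $\phi(l_a)=l_{\phi(a)}$, $\phi(r_a)=r_{\phi(a)}$. Let $V=D^n$. The space $A\oplus V$ with the product $(a,v)(b,v')=(ab,\,l_av'+r_bv)$ belongs to ${\mathfrak M}$. Therefore there is a unique linear map $d:A\to V$ such that
\begin{equation}\label{f2}
dx_i=e_i,\qquad d(ab)=l_a\,db+r_b\,da.
\end{equation}
For Lie algebras the coordinates of $df$ are the usual Fox derivatives of $f$.

\begin{lm}\label{l2}
$\|df\|=2^{\hgt f}$ for every nonzero $f\in A$.
\end{lm}
\Proof
By (\ref{f2}) we have $\|df\|\leq 2^{\hgt f}$. So it suffices to find a basis of $A$ consisting of monomials such that $\|df\|=2^m$ whenever $m$ is the largest height of a basis monomial occurring in $f$.

Let $A$ be a Lie algebra. Order the formal monomials linearly so that a monomial of smaller height is smaller. The {\em Hall monomials} are the generators and the monomials $[u,v]$, where $u<v$ are Hall monomials and $v_1\leq u$ in case $v=[v_1,v_2]$. Since every product is larger than its factors, the Hall monomials form a basis of $A$ (see \cite[Chapter 4]{Reu}, where the order and the sides are reversed). Each of them has the form
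\[
w=[u_1,[u_2,\ldots[u_m,x_i]\ldots]],\qquad u_1\geq u_2\geq\ldots\geq u_m.
\]
Here each $u_j$ is smaller than the monomial by which it is multiplied, so the monomial $w$ has height $m$. Let $\s(w)$ be the image of $dw\in U_m^n$ in $(U_m/U_{m-1})^n$.

The algebra $S(A)$ is the polynomial algebra in the Hall monomials. Order the terms $v_1\cdots v_me_j$, where $v_1\geq\ldots\geq v_m$, lexicographically by $(v_1,\ldots,v_m,j)$. Multiplication by a variable preserves this order. We claim that the least term of $\s(w)$ is $u_1\cdots u_me_i$. This is clear for $m=0$. If $w=[u_1,v]$, then
\[
\s(w)=u_1\s(v)-v\,\s(u_1),
\]
where the second summand is omitted if $u_1$ has smaller height than $v$. By induction the least term of $u_1\s(v)$ is $u_1\cdots u_me_i$. Every term of $v\,\s(u_1)$ contains the variable $v>u_1$ and is therefore larger. This proves the claim. Distinct Hall monomials $w$ of height $m$ thus give distinct least terms, and the elements $\s(w)$ are linearly independent over $F$, as required.

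For the other three varieties take the standard monomial basis. It consists of all monomials; of the monomials up to commutativity; or of the nonzero monomials up to anticommutativity. It gives a basis of $E$, whose elements we call letters. By (\ref{f2}), for a basis monomial $w$ of height $m$ the element $dw$ is a linear combination of terms $t^j\xi_1\cdots\xi_je_i$, where $j\leq m$ and the $\xi_k$ are letters. Applying to $x_i$ the multiplications indicated by $\xi_j,\ldots,\xi_1$, we recover $\pm w$. Hence distinct basis monomials have no terms in common.

It remains to see that a term with $j=m$ occurs. Let $w=uv$. The terms of $l_u\,dv$ and of $r_v\,du$ begin with different letters, unless $A$ is commutative and $u=v$, in which case $dw=2l_u\,du$. So the assertion follows by induction.
$\Box$

\begin{theor}\label{t1}
The group $\Aut A$ acts on $V=D^n$ by semilinear maps, and
\[
\|\phi\|=2^{\hgt\phi}\qquad\text{for all }\phi\in\Aut A.
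\]
\end{theor}
\Proof
Put $\phi(\sum\a_ie_i)=\sum\phi(\a_i)\,d\phi(x_i)$. Induction on monomials and (\ref{f2}) give $\phi(df)=d\phi(f)$. Hence $\phi(\psi(e_i))=d\phi\psi(x_i)=(\phi\psi)(e_i)$, and we have an action. The norm is given by Lemma \ref{l2}.
$\Box$

\begin{co}\label{c1}
Let $n\geq 2$. The group $\Aut A$ acts by simplicial automorphisms on an affine building of type $\widetilde A_{n-1}$. For a suitable vertex $o$ the distance from $o$ to $\phi o$ in the $1$-skeleton is $\hgt\phi+\hgt\phi^{-1}$. In particular, a subgroup has bounded orbits if and only if it is bounded, and the action is metrically proper if $F$ is finite.
\end{co}
\Proof
Let $O=\{\a\in D:|\a|\leq 1\}$, and put $t=s^{-1}$ in the Lie case. The vertices of the building of $GL_n(D)$ are the classes $\{t^mP:m\in{\mathbb Z}\}$ of $O$-lattices $P\subset V$, and the simplices are given by chains of lattices \cite[Chapter 9]{Ronan}. Semilinear bijections preserve this structure. The distance between the classes of $P$ and $P'$ is the least value of $a+b$ with $t^{-b}P\subseteq P'\subseteq t^aP$. For $P=O^n$ and $P'=\phi P$ the least $a$ and $b$ are $\hgt\phi$ and $\hgt\phi^{-1}$ by Theorem \ref{t1}.
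$\Box$

\section{Groups of semilinear maps}

In this section $D$ is any valued skew field, and a group $H$ acts on $V=D^n$ by semilinear maps. Put
\[
\kappa(g)=\|g\|\,\|g^{-1}\|,\qquad g\in H.
\]
The action is {\em strongly irreducible} if no subgroup of finite index preserves a subspace other than $0$ and $V$.

The kernel and the image of a semilinear map are subspaces, so its rank is defined. Products, inverses, and nonzero scalar multiples $v\mapsto\a g(v)$ of semilinear maps are semilinear. A change of basis changes all norms by bounded factors. If a semilinear map $\pi$ is injective on a subspace $W$, then $\|\pi v\|\geq c\|v\|$ on $W$ for some $c>0$, because $\pi|_W$ extends to a semilinear bijection of $V$.

\begin{lm}\label{l3}
Suppose that $n\geq 2$ and the action is strongly irreducible. For any nonzero semilinear maps $\pi_1,\ldots,\pi_q$ there is $h\in H$ such that $\pi_ih\pi_j\neq 0$ and $\pi_ih^{-1}\pi_j\neq 0$ for all $i,j$.
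\end{lm}
\Proof
Let $X$ be the set of tuples $(L_1,\ldots,L_q,W_1,\ldots,W_q)$ of $q$ lines and $q$ hyperplanes in $V$. A {\em box} is a subset of $X$ given by conditions $L_j\subseteq E_j$, $W_i\supseteq E_i'$, where $E_j\neq 0$ and $E_i'\neq V$ are subspaces. A box determines these subspaces. The intersection of two boxes is a box or is empty, and chains of boxes have bounded length. Hence the finite unions of boxes are the closed sets of a Noetherian topology, and $H$ acts on $X$ by homeomorphisms.

The closure of an orbit has finitely many irreducible components. Each is a box and is preserved by a subgroup of finite index. By strong irreducibility this box has $E_j=V$ and $E_i'=0$ for all $i,j$. Thus $X$ is irreducible and every orbit is dense.

Choose lines $L_j^0\subseteq\im\pi_j$ and hyperplanes $W_i^0\supseteq\ker\pi_i$. The orbit of this tuple is not contained in the union of the proper boxes $\{L_j\subseteq W_i^0\}$ and $\{W_i\supseteq L_j^0\}$. So there is $h$ with $hL_j^0\not\subseteq W_i^0$ and $L_j^0\not\subseteq hW_i^0$ for all $i,j$, and this $h$ has the required property.
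$\Box$

Since $D$ need not be locally compact, we take limits along a fixed nonprincipal ultrafilter $\omega$ on ${\mathbb N}$. The words ``almost all'' refer to $\omega$. Let $D^\omega$ be the ring of bounded sequences in $D$ modulo those with $\lim|\a_m|=0$. It is a valued skew field containing $D$. Put $V^\omega=(D^\omega)^n$.

A sequence of semilinear maps $g_m$ of bounded norm, applied termwise, defines a semilinear map $\lim g_m$ of $V^\omega$. Its norm is $\lim\|g_m\|$, and this construction respects products. In particular, constant sequences extend the action of $H$ to $V^\omega$ without changing the norms. An invariant flag of $V$ with quotients $Q_j$ spans an invariant flag of $V^\omega$ with quotients $Q_j^\omega$.

We denote the length of a reduced group word $w$ by $|w|$.

\begin{lm}\label{l4}
Suppose that $H$ is strongly irreducible on $V^\omega$ and $\kappa$ is unbounded on $H$. Then there are $a,b\in H$ such that $\kappa(w(a,b))\geq 2^{|w|}$ for every reduced word $w$.
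\end{lm}
\Proof
Note that $n\geq 2$, since $\kappa=1$ in dimension one. A {\em scaled limit} of a sequence $(g_m)$ in $H$ is a nonzero map of the form $\lim\a_mg_m$, where $0\neq\a_m\in D$. Every sequence has one. Without changing the kernel or the image of a scaled limit, we can arrange that $\|\a_mg_m\|=1$. If $\pi$ and $\rho$ are scaled limits of $(g_m)$ and $(h_m)$ and $\pi\rho\neq 0$, then $\pi\rho$ is a scaled limit of $(g_mh_m)$.

Let $\pi$ and $\pi'$ be scaled limits of $(g_m)$ and $(g_m^{-1})$. Then $\pi\pi'$ is multiplication by a scalar of absolute value $\|\pi\|\,\|\pi'\|\lim\kappa(g_m)^{-1}$. Consequently,
\begin{equation}\label{f3}
\mathrm{rank}\,\pi<n\quad\Longleftrightarrow\quad\lim\kappa(g_m)=\infty.
\end{equation}
Choose $(g_m)$ and $\pi$ so that $r=\mathrm{rank}\,\pi$ is as small as possible. Then $0<r<n$.

We apply Lemma \ref{l3} to $V^\omega$ three times. First choose $h_1\in H$ so that both maps $\rho_\pm=\pi h_1^{\pm1}\pi'$ are nonzero. They are scaled limits of $(g_mh_1g_m^{-1})^{\pm1}$ and have rank $r$. Next choose $h_2$ with $\rho_+h_2\rho_+\neq0$ and $\rho_-h_2^{-1}\rho_-\neq 0$, and put
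\[
a_m=h_2g_mh_1g_m^{-1},\qquad \pi_a=h_2\rho_+,\qquad \pi_{a^{-1}}=\rho_-h_2^{-1}.
\]
Finally, let $h_3$ be given by Lemma \ref{l3} for the pair $\pi_a,\pi_{a^{-1}}$, and put
\[
b_m=h_3a_mh_3^{-1},\qquad \pi_{b^{\pm1}}=h_3\pi_{a^{\pm1}}h_3^{-1}.
\]
For each letter $s\in\{a^{\pm1},b^{\pm1}\}$ we now have a sequence $(s_m)$ with a scaled limit $\pi_s$ of rank $r$, and $\pi_s\pi_u\neq 0$ whenever $s\neq u^{-1}$. We may assume that $\pi_s=\lim\tilde s_m$, where $\tilde s_m$ is a scalar multiple of $s_m$ of norm $1$.

Let $s\neq u^{-1}$. By minimality $\pi_s\pi_u$ has rank $r$, so $\pi_s$ is injective on $\im\pi_u$. Choose $0<c<1$ such that $\|\pi_sy\|>c\|y\|$ for all these pairs and all nonzero $y\in\im\pi_u$. Then for almost all $m$ the implication
\begin{equation}\label{f4}
\|\tilde u_mv\|\geq c\|v\|\quad\Longrightarrow\quad\|\tilde s_m\tilde u_mv\|\geq c\|\tilde u_mv\|
\end{equation}
holds for every $v\in V$. Indeed, otherwise there are counterexamples $v_m$ of norm $1$ for almost all $m$, and $y=\pi_u(\lim v_m)$ satisfies $\|y\|\geq c$ and $\|\pi_sy\|\leq c\|y\|$.

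By (\ref{f3}) we can fix $m$ such that (\ref{f4}) holds for all pairs $s\neq u^{-1}$ and $\kappa(a_m),\kappa(b_m)\geq 2c^{-2}$. Take $a=a_m$, $b=b_m$, and drop the index $m$. Let $w=s^{(k)}\cdots s^{(1)}$ be a reduced word. Start with a nonzero vector whose norm is preserved by $\tilde s^{(1)}$ and apply (\ref{f4}) repeatedly. We get $\|\tilde s^{(k)}\cdots\tilde s^{(1)}\|\geq c^k$, that is, $\|w\|\geq c^k\prod\|s^{(i)}\|$. Multiplying by the same inequality for $w^{-1}$, we obtain
\[
\kappa(w)\geq\prod_{i=1}^k c^2\kappa(s^{(i)})\geq 2^k.\qquad\Box
\]

\begin{lm}\label{l5}
For any action of $H$ on $V$ by semilinear maps one of the following holds.
\begin{itemize}
\item[(1)] There are $a,b\in H$ and $c>0$ such that $\kappa(w(a,b))\geq c\,2^{|w|}$ for every reduced word $w$. In this case $a,b$ freely generate a free group.
\item[(2)] There are a subgroup $H_0$ of finite index and homomorphisms $\lambda_1,\ldots,\lambda_k:H_0\to{\mathbb Q}$, $k\leq n$, such that $\lambda=\max_j\lambda_j$ has the following properties. For some $c>0$,
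\begin{equation}\label{f5}
\|g\|\geq c\,2^{\lambda(g)},\qquad g\in H_0.
\end{equation}
For every finite set $S\subseteq H_0$ there is a constant $C_S$ such that
\begin{equation}\label{f6}
\|s_1\cdots s_m\|\leq C_S\,2^{\lambda(s_1)+\ldots+\lambda(s_m)},\qquad m\geq 1,\ s_i\in S.
\end{equation}
\end{itemize}
\end{lm}
\Proof
The second sentence of (1) follows from the first, since the powers of a nontrivial relation would be relations of unbounded reduced length.

Consider the spaces $V$, $V^\omega$, $(V^\omega)^\omega,\ldots$, and in them all flags preserved by a subgroup of finite index. Choose such a flag $0=V_0\subset\ldots\subset V_k$ of maximal length, and let $H_0$ be a subgroup of finite index preserving it. We may assume that $V=V_k$ and that the basis is compatible with the flag. Put $Q_j=V_j/V_{j-1}$, and let $\|g\|_j$ be the norm of $g\in H_0$ on $Q_j$. Then $\|g\|\geq\|g\|_j$. By maximality $H_0$ is strongly irreducible on each $Q_j^\omega$. If $\|g\|_j\|g^{-1}\|_j$ is unbounded for some $j$, then Lemma \ref{l4} gives (1).

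Suppose that $\|g\|_j\|g^{-1}\|_j\leq C$ for all $j$ and all $g\in H_0$. Fix $j$. Let $q=\dim Q_j$, and let $P$ be the unit ball of $Q_j$, regarded as a module over the valuation ring. Put
\[
\lambda_j(g)=\frac1q\bigl(\mathrm{length}(gP/P')-\mathrm{length}(P/P')\bigr),
\]
where $P'$ is any lattice contained in $P\cap gP$. This number does not depend on $P'$. Semilinear bijections preserve lengths, so $\lambda_j$ is a homomorphism. The lattice $gP$ lies between the balls of radii $\|g^{-1}\|_j^{-1}$ and $\|g\|_j$, and the quotient of two consecutive balls has length $q$. Hence $\|g^{-1}\|_j^{-1}\leq 2^{\lambda_j(g)}\leq\|g\|_j$, and therefore
\begin{equation}\label{f7}
2^{\lambda_j(g)}\leq\|g\|_j\leq C\,2^{\lambda_j(g)}.
\end{equation}
This gives (\ref{f5}).

Use the basis to identify $V$ with $\bigoplus Q_j$, and write every $s\in S$ in block triangular form. Then $s_1\cdots s_m$ is a sum of products of blocks. Each product consists of at most $k-1$ off-diagonal blocks and at most $k$ runs of diagonal blocks. A run is the action of a subword on some $Q_j$ and is estimated by (\ref{f7}). An off-diagonal block of $s$ has norm at most $C'2^{\lambda(s)}$, where $C'\geq1$ depends only on $S$. The ultrametric inequality now gives (\ref{f6}) with $C_S=(CC')^k$.
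$\Box$

\section{Bounded groups of automorphisms}

The aim of this section is Corollary \ref{c2}, which bounds the solvability length of certain nilpotent groups independently of their degrees.

A {\em weighted basis} of $A$ is a free generating set $z_1,\ldots,z_n$ together with real weights $w_i=w(z_i)\geq 0$. It defines a grading of $A$. The corresponding {\em degree function} $\nu$ assigns to $f\neq0$ the largest weight of a nonzero component of $f$, and $\nu(0)=-\infty$. Every bounded interval contains only finitely many values of $\nu$. The {\em zero part} of $\nu$ is the subalgebra $\{f:\nu(f)\leq 0\}$, which is generated by the $z_i$ of weight $0$. We call $\nu$ {\em positive} if all $w_i>0$. A group $G$ preserves $\nu$ if and only if $\nu(gz_i)\leq w_i$ for all $g\in G$ and all $i$.

We use the following classical property of our varieties \cite{Kurosh,Sh53,Sh54}; see also \cite[Section 3]{Um}. Let $f_1,\ldots,f_k$ be nonzero elements, listed in nondecreasing order of the ordinary degree. If they do not freely generate a subalgebra, then the highest homogeneous part of some $f_i$ lies in the subalgebra generated by the highest homogeneous parts of $f_1,\ldots,f_{i-1}$.

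\begin{lm}\label{l6}
Fix a weighted basis with zero part $B$, and let $\Lambda>0$. Let $\te$ be an endomorphism of $A$ which restricts to an automorphism of $B$ and maps the component of each weight $\delta$ into that of weight $\Lambda\delta$. Then, without changing the grading, we can choose the generators of positive weight in the form $Y\cup Z$, where $\te(Z)=0$ and $\te$ is injective on $\langle B,Y\rangle$. In particular, $\ker\te$ is the ideal generated by $Z$.
\end{lm}
\Proof
Measure the ordinary degree with respect to the original basis. List the generators of $B$ first, and then the nonzero elements $\te(z_i)$, $w_i>0$, in nondecreasing order of degree. If this family is free, we are done.

Otherwise the highest part of some $\te(z_i)$, $w_i>0$, is a polynomial in the highest parts of the preceding members. All these parts are homogeneous both for the degree and for the weight, so the polynomial can be chosen homogeneous in both senses. Evaluate it at the preimages of the members, namely at the corresponding $z_j$ and elements of $B$, and subtract the result from $z_i$. This elementary transformation preserves the grading, and it either lowers $\deg\te(z_i)$ or makes $\te(z_i)$ zero. The process terminates.
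$\Box$

\begin{lm}\label{l7}
Let a bounded group $G$ preserve a degree function with zero part $B$ whose positive weights are all equal. If $G$ preserves a positive degree function on $B$, then it preserves one on $A$.
\end{lm}
\Proof
Let $y_1,\ldots,y_r$ be the generators of positive weight, and let $M$ be the component of $A$ of degree one in them. It is a free left module with basis $y_1,\ldots,y_r$ over the algebra $U$ equal to $U(B)$, $T(B\oplus B)$ or $T(B)$, according to the variety. The invariant positive degree function of $B$ extends to a $G$-invariant degree function $\mu$ on $U$, and $U$ is a free associative algebra on homogeneous generators $\xi$ of positive weight. (If $B=0$, then $U=F$.) The group $G$ acts locally finitely on $M\cong(B+M)/B$, compatibly with its action on $U$. Put
\[
\mu_0\Bigl(\sum u_iy_i\Bigr)=\max_i\mu(u_i),\qquad \mu_1(v)=\max_{g\in G}\mu_0(gv).
\]
The function $\mu_1$ is $G$-invariant, and on nonzero elements it takes values in the set of values of $\mu$.

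For $v_\xi\in M$ we clearly have $\mu_0(\sum\xi v_\xi)=\max(\mu(\xi)+\mu_0(v_\xi))$. The same holds with $\sum g(\xi)v_\xi$ on the left, since applying $g^{-1}$ to all coefficients preserves $\mu_0$. Taking the maximum over $G$, we get
\[
\mu_1\Bigl(\sum\xi v_\xi\Bigr)=\max_\xi\bigl(\mu(\xi)+\mu_1(v_\xi)\bigr).
\]
Thus, in the graded $U$-module $\gr M$ associated with $\mu_1$, an equality $\sum\xi v_\xi=0$ forces all $v_\xi=0$.

A minimal homogeneous generating set of $\gr M$ is therefore a basis. Indeed, the coefficients of a nontrivial homogeneous relation of least weight have no constant terms, and removing the first letters gives a nontrivial relation of smaller weight. Lifting this basis, we get a basis $y_1',\ldots,y_r'$ of $M$ with
\[
\mu_1\Bigl(\sum u_iy_i'\Bigr)=\max_i\bigl(\mu(u_i)+\mu_1(y_i')\bigr).
\]
The substitution $y_i\mapsto y_i'$, identical on $B$, is an automorphism of $A$, whose inverse is given by the inverse matrix over $U$. For $g\in G$ we have in $A$
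\[
gy_i'=\sum_j u_{ij}y_j'+b_i,\qquad \mu(u_{ij})+\mu_1(y_j')\leq\mu_1(y_i'),\quad b_i\in B.
\]
As $G$ is bounded, $\mu(b_i)\leq C$ for some $C>0$ independent of $g$. Keep the positive weighted basis of $B$ and give $y_i'$ the weight $C+\mu_1(y_i')$. The resulting degree function is $G$-invariant.
$\Box$

\begin{lm}\label{l8}
Let $G$ be a bounded group generated by a normal subgroup $N$ and an element $g$. If $N$ preserves a positive degree function, then so does $G$.
\end{lm}
\Proof
We prove a relative statement, for free algebras of all finite ranks. Let $B$ be a $G$-invariant subalgebra, and suppose that the set ${\mathcal X}$ of $N$-invariant degree functions with zero part $B$ is nonempty. Suppose also that $G$ preserves a positive degree function on $B$. We claim that $G$ preserves one on $A$. The lemma is the case $B=0$. We use induction on the number $r$ of generators of positive weight, the case $r=0$ being trivial.

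Suppose that a part of a weighted basis of some $\nu\in{\mathcal X}$ generates a $G$-invariant subalgebra $C$ with $B\subsetneq C\subsetneq A$. The induction hypothesis for $\nu|_C$ gives a positive $G$-invariant degree function on $C$. Replacing the weights of the generators of $C$ by $0$, we get an $N$-invariant degree function on $A$ with zero part $C$, and the induction hypothesis applies again. So we assume that there is no such $C$.

For $\nu\in{\mathcal X}$ let $z_1,\ldots,z_r$ be the generators of positive weight, with $w_1\leq\ldots\leq w_r$, and put
\[
\Lambda(\nu)=\max_{i\leq r}\ \nu(gz_i)/w_i.
\]
Then $\nu(gf)\leq\Lambda(\nu)\nu(f)$ for all $f\neq 0$. Note that, by local finiteness, $gW\subseteq W$ implies $gW=W$ for any subspace $W$ of $A$. So if $\Lambda(\nu)\leq 1$, then $\nu$ is $G$-invariant. In this case the generators of weight at most $w_1$ generate a $G$-invariant subalgebra. Hence $w_1=\ldots=w_r$, and Lemma \ref{l7} finishes the proof.

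Assume now that $\Lambda(\nu)>1$ for all $\nu\in{\mathcal X}$. We show that this is impossible.

{\em The infimum of $\Lambda(\nu)$ is attained.} If $w_{i+1}>\Lambda(\nu)w_i$ for some $i<r$, then $\langle B,z_1,\ldots,z_i\rangle$ is invariant under $g$ and $N$, which we have excluded. Take a minimizing sequence in ${\mathcal X}$, normalized by $w_1=1$. Its positive weights then lie in a compact subinterval of $[1,\infty)$.

For each member of the sequence and each $i\leq r$, record the set of multidegrees in $z_1,\ldots,z_r$ occurring in $gz_i$, and the set of those occurring in the elements $hz_i$, $h\in N$. These multidegrees are uniformly bounded. After passing to a subsequence, the recorded sets are constant and the weights converge. Give the basis of any one member of this subsequence the limit weights. The inequalities expressing $N$-invariance pass to the limit, and we obtain an element of ${\mathcal X}$ at which the infimum $\Lambda>1$ is attained.

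{\em The highest part of $g$ is nilpotent.} Consider a weighted basis with $\nu\in{\mathcal X}$ and $\Lambda(\nu)=\Lambda$. Let $\te$ be the endomorphism which equals $g$ on $B$ and sends $z_i$, $i\leq r$, to the component of $gz_i$ of weight $\Lambda w_i$. If $\nu(f)\leq\delta$, then $\te$ sends the component of $f$ of weight $\delta$ to the component of $gf$ of weight $\Lambda\delta$. Thus $\te^k(z_i)$ is the component of $g^kz_i$ of weight $\Lambda^kw_i$. Since $G$ is bounded, there is a least $k$ such that $\te^k$ annihilates all components of positive weight. By the definition of $\Lambda(\nu)$ we have $k\geq 2$. Choose the weighted basis with $k$ as small as possible, and then choose $Y$ and $Z$ as in Lemma \ref{l6}.

Each $h\in N$ similarly has a highest part $\overline h$, which preserves the grading. We have $\te\,\overline h=\overline{ghg^{-1}}\,\te$. Hence $\overline h$ preserves $\ker\te$, the ideal generated by $Z$.

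{\em Lowering the weights of $Z$.} Decrease the weight of every $z\in Z$ by $\varepsilon>0$, and let $\nu'\leq\nu$ be the new degree function. We take $\varepsilon$ so small that, for all $z\in Z$, the new weight is positive, the interval $[w(z)-\varepsilon,w(z))$ contains no value of $\nu$, and
\begin{equation}\label{f8}
\nu(gz)<\Lambda\,(w(z)-\varepsilon).
\end{equation}
The last condition can be met because $\te(z)=0$.

For $h\in N$ and $z\in Z$ every monomial of $\overline h(z)$ contains an element of $Z$, and the other components of $hz$ have old weight less than $w(z)-\varepsilon$. So $\nu'(hz)\leq w(z)-\varepsilon$. The weights of the remaining generators have not changed. Therefore $\nu'\in{\mathcal X}$. By (\ref{f8}) we have $\Lambda(\nu')\leq\Lambda$, and so $\Lambda(\nu')=\Lambda$.

Let $p$ be the endomorphism which annihilates $Z$ and fixes $B$ and $Y$. For $y\in Y$ the component of $gy$ of new weight $\Lambda w(y)$ consists of the monomials of $\te(y)$ not involving $Z$. Together with (\ref{f8}), this shows that the highest part of $g$ for the new weights is $\te'=p\te$. Since $\te p=\te$, we get $(\te')^{k-1}=p\,\te^{k-1}$. But $\te^{k-1}$ maps all components of positive weight into $\ker\te=\ker p$. Hence $(\te')^{k-1}$ annihilates them, contrary to the choice of $k$.
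$\Box$

\begin{co}\label{c2}
Let $G$ be a finitely generated bounded subgroup of $\Aut A$ which acts on $A/A^2$ by unitriangular matrices. Then there is a free generating set $z_1,\ldots,z_n$ such that
\begin{equation}\label{f9}
gz_i-z_i\in\langle z_1,\ldots,z_{i-1}\rangle,\qquad g\in G,\ 1\leq i\leq n.
\end{equation}
In particular, $G$ is solvable of length at most $n-1$.
\end{co}
\Proof
Let $A^m$ be the span of the monomials of degree at least $m$. Each $A^m/A^{m+1}$ is a quotient of a sum of tensor powers of $A/A^2$, so $G$ is unitriangular on every $A/A^m$. A finite dimensional invariant subspace containing the generators embeds in $A/A^m$ for large $m$. Hence $G$ is nilpotent and, being finitely generated, polycyclic. Applying Lemma \ref{l8} along a subnormal series with cyclic factors, we find a positive $G$-invariant degree function.

Order its weighted basis by weight. Then $gz_i$ is the sum of a linear combination of generators of weight $w_i$ and a polynomial in generators of smaller weight. The linear blocks so obtained are subquotients of $A/A^2$. A linear change of the generators of each weight makes them unitriangular, which gives (\ref{f9}).

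Let $G_i$ be the subgroup fixing $z_1,\ldots,z_i$. Then $G_1=G$ and $G_n=1$. The map $g\mapsto gz_{i+1}-z_{i+1}$ is a homomorphism from $G_i$ to the additive group of $A$ with kernel $G_{i+1}$. This gives the bound on the length.
$\Box$

\section{The main results}

We keep the assumptions of Section 2. Thus $A$ is a free Lie, free nonassociative or free anticommutative algebra of rank $n$ over any field $F$, or a free commutative nonassociative algebra of rank $n$ with $\mathrm{char}\,F\neq2$.

\begin{theor}\label{t2}
Let $H$ be a subgroup of $\Aut A$. If $F$ has positive characteristic, assume that $H$ is finitely generated. Then either $H$ contains a nonabelian free group, or $H$ has a subgroup of finite index which is solvable of length at most $n$.
\end{theor}
\Proof
Extending scalars, we may assume that $F$ is algebraically closed. Suppose that $H$ has no nonabelian free subgroups. Then the action of Theorem \ref{t1} falls under case (2) of Lemma \ref{l5}. Let $H_0$ and $\lambda$ be as in that lemma.

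The image of $H$ in $GL(A/A^2)=GL_n(F)$ has no nonabelian free subgroups either, since free subgroups lift. By the theorem of Tits \cite{Tits}, quoted in the introduction, this image is virtually solvable. By the Lie--Kolchin--Mal'cev theorem \cite{Wehr}, a solvable linear group over an algebraically closed field has a triangularizable subgroup of finite index. So, after shrinking $H_0$, we may assume that it is triangular on $A/A^2$.

Let $G$ be a finitely generated subgroup of $[H_0,H_0]$. It is unitriangular on $A/A^2$, and all the homomorphisms $\lambda_j$ vanish on it. Applying (\ref{f6}) to a finite symmetric generating set, we see that the norms of the elements of $G$ are bounded. By Theorem \ref{t1} the group $G$ is bounded, and by Corollary \ref{c2} it is solvable of length at most $n-1$.

This bound does not depend on $G$. Hence it holds for $[H_0,H_0]$, and $H_0$ is solvable of length at most $n$.
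$\Box$

The same tools describe the growth of the powers of an automorphism and characterize finitely generated bounded groups.

\begin{theor}\label{t3}
\begin{itemize}
\item[(1)] For every $\phi\in\Aut A$ there is a rational number $\tau\geq0$ such that
\[
\hgt\phi^m=\tau m+O(1),\qquad m\to+\infty.
\]
The automorphism $\phi$ is locally finite if and only if $\tau=0$.
\item[(2)] A finitely generated subgroup of $\Aut A$ consisting of locally finite automorphisms is bounded.
\end{itemize}
\end{theor}
\Proof
The cyclic group generated by $\phi$ falls under case (2) of Lemma \ref{l5}. Choose $e\geq1$ with $\psi=\phi^e\in H_0$. We have $\lambda(\psi^m)=m\lambda(\psi)$ for $m\geq 0$. By Theorem \ref{t1}, (\ref{f5}) and (\ref{f6}), it follows that $\hgt\psi^m=m\lambda(\psi)+O(1)$. The height is subadditive on $\Aut A$, so the formula in (1) holds with $\tau=\lambda(\psi)/e$. If $\tau=0$, then the elements $\phi^m(x_i)$, $m\geq 0$, span a finite dimensional space. It is mapped onto itself by $\phi$, so $\phi$ is locally finite. The converse is clear.

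Let $H$ be as in (2). Case (1) of Lemma \ref{l5} is impossible, since there $\kappa(a^m)$ is unbounded. Applying (\ref{f5}) to the positive and negative powers of $g\in H_0$, we find that $\lambda_j(g)=0$ for all $j$. The group $H_0$ is finitely generated, so it is bounded by (\ref{f6}) and Theorem \ref{t1}. Since its index is finite, $H$ is bounded too.
$\Box$

By (\ref{f1}), the degrees of the powers of an automorphism are therefore either bounded or grow at least linearly. Finally, we obtain a positive answer to the general Burnside problem for subgroups of $\Aut A$ in every characteristic.

\begin{co}\label{c3}
Every finitely generated periodic subgroup of $\Aut A$ is finite.
\end{co}
\Proof
By Theorem \ref{t3} the subgroup is bounded, and hence linear. A finitely generated periodic linear group over any field is finite \cite{Wehr}.
$\Box$

\end{document}
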